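\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Q{\mathbb{Q}}
\newcommand\Baut{B\mathrm{aut}_1}
\newcommand\ten{\otimes}
\newcommand\pd{\partial}
\newcommand\fa{\mathfrak{a}}
\newcommand\fg{\mathfrak{g}}
\newcommand\Tor{\mathrm{Tor}}
\newcommand\coker{\mathrm{coker}\,}
\newcommand\ev{\mathrm{ev}}
\renewcommand\H{\mathrm{H}}
\renewcommand\L{\Lambda}

\begin{document}
\title{Realising classifying spaces with $\pi$-finite fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the rational homotopy types of the form $\Baut(X)$, for $X$ a simply connected rational space with finite-dimensional homotopy. We show that no complex projective space arises in this way, completing results of Lupton and Smith. More generally, a finite complex whose odd rational homotopy lies in one degree arises if and only if it is rationally a product of odd spheres. We also bound the homotopy groups of $X$ in terms of those of $\Baut(X)$, with one necessary exception, and determine the possible $X$ whenever the top homotopy group of $\Baut(X)$ is far enough from the others.
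\end{abstract}

\tableofcontents

\section*{Introduction}

Fibrations with fibre $X$ over simply connected bases are classified by the space $\Baut(X)$. A question of Schlessinger, recorded in \cite{FHT} \S 39, asks which simply connected rational homotopy types are of this form. Call $X$ \emph{$\pi$-finite} if it is a simply connected rational space with $\dim_{\Q}\pi_*(X)<\infty$. For such $X$, the space $\Baut(X)$ is again $\pi$-finite, so there is a realisation problem internal to this class.

That problem was taken up by Lupton and Smith. In \cite{LS1}, they realised an infinite family of finite complexes, but showed that $\mathbb{C}P^2$ and $S^4$ are not realised by any $\pi$-finite space. In \cite{LS2}, they excluded $\mathbb{C}P^n$ for $n\le 4$; see also \cite{LS3}. Recently, Bai, Liu and Zha excluded all even-dimensional spheres (\cite{BLZ}). As far as we know, the case of $\mathbb{C}P^n$ has remained open for $n\ge 5$. We settle it in Theorem \ref{finite}, which solves the problem for all finite complexes whose odd rational homotopy is concentrated in a single degree.

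Section \ref{ders} recalls the DGLA of derivations which governs deformations of the minimal model of $X$. As in \cite{LS1} and \cite{LS2}, we begin from the generators of highest degree. The last $k$-invariant of $\Baut(X)$ is the obstruction to deforming the differentials of these generators, and we show that it vanishes whenever the deformed differential, regarded as a function, has a critical point (Proposition \ref{critical}).

Section \ref{koszul} contains the main tool. Derivations form a module over the minimal model, and Koszul duality recovers $\pi_*(X)$ from this module. The outcome is a system of inequalities relating $\pi_*(X)$, $\H^*(\Omega X)$ and $\pi_*(\Baut X)$ (Proposition \ref{compare}). Since $\H^*(\Omega X)$ is itself the free algebra on the dual of $\pi_*(\Omega X)$, the inequalities can be substituted into one another, and this severely restricts $X$.

In Section \ref{bounded}, we deduce that the homotopy groups of $X$ are bounded in terms of those of $\Baut(X)$, except possibly in one degree (Theorem \ref{bound}). The exception does not occur when $\Baut(X)$ is rationally a finite complex, and the real and complex forms of the realisation problem are then decidable.

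Section \ref{complexes} proves the theorem on finite complexes. This excludes all complex and quaternionic projective spaces, the Cayley plane, and their powers, and gives another proof for even spheres.

In Section \ref{gaps}, we drop the finiteness condition on cohomology, assuming instead that the top homotopy group of $\Baut(X)$ has roughly four times the degree of any other. We then find that $X$ belongs to one of two explicit families, and that the top homotopy group splits off as an Eilenberg--MacLane factor (Theorem \ref{classify}).

All of these results need $X$ to be $\pi$-finite, so they do not answer Schlessinger's question for unrestricted $X$.

\section{Derivations and classifying spaces}\label{ders}

\subsection{The DGLA of derivations}

Fix a non-contractible $\pi$-finite space $X$, with Sullivan minimal model $(A,d)=(\L V,d)$, and set $B:=\Baut(X)$. Thus $V$ is finite-dimensional and concentrated in degrees $\ge 2$, and $dV\subset\L^{\ge2}V$.

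\begin{definition}
Write $v_k:=\dim V^k$. Let $N$ be the greatest integer with $V^N\ne0$, and set $r:=v_N$. Fix a homogeneous basis of $V$, whose elements of degree $N$ are $x_1,\ldots,x_r$. For each basis element $v$, let $\pd_v$ be the derivation of $A$ sending $v$ to $1$ and the other basis elements to $0$.
\end{definition}

\begin{definition}
For $i\in\mathbb{Z}$, let $\Theta_i$ be the space of derivations of $A$ lowering degree by $i$. These form a DGLA $\Theta$, with differential $[d,-]$. Set
$$
T_i:=\H_i(\Theta),\qquad t_i:=\dim T_i.
$$
Let $\Theta_+\subset\Theta$ be the sub-DGLA consisting of $\Theta_{\ge2}$ and the cycles in $\Theta_1$.
\end{definition}

Note that $\Theta_+$ is finite-dimensional. By \cite{Sul} \S 11 (see also \cite{SS} and \cite{Tan} Ch.~VII), it is a Lie model for $B$. This means that the Chevalley--Eilenberg algebra $C^*(\Theta_+)$ is a Sullivan model for $B$, and that
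$$
\pi_{i+1}(B)\cong T_i\qquad(i\ge1).
$$
For a commutative cochain algebra $(S,d_S)$, morphisms $C^*(\Theta_+)\to S$ correspond to Maurer--Cartan elements of $S\ten\Theta_+$. These are the elements $\xi$ of cohomological degree $1$ for which the derivation $d_S+d+\xi$ of $S\ten A$ has square zero.

\begin{lemma}\label{top}
We have $\Theta_i=0$ for $i>N$, while $\Theta_N=(V^N)^{\vee}$ and $\Theta_{N-1}=(V^{N-1})^{\vee}$. Moreover, $[d,\Theta_N]=0$. Thus $T_N=\Theta_N$ is central in $\Theta_+$, and $\pi_{N+1}(B)\cong\Q^r$ is the top homotopy group of $B$.
\end{lemma}
\begin{proof}
The first statements hold because $A^0=\Q$ and $A^1=0$. Each $dv$ is decomposable of degree at most $N+1$, so does not involve any $x_i$. Hence $[d,\pd_{x_i}]=0$. Centrality follows by considering degrees.
\end{proof}

\subsection{The last $k$-invariant}

Let $B'$ be the Postnikov section of $B$ obtained by killing $\pi_{N+1}(B)$, and let $(S,d_S)$ be its minimal model. The last $k$-invariant of $B$ lies in $\H^{N+2}(S)^r$. If it vanishes, then $B\simeq B'\times K(\Q^r,N+1)$.

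\begin{lemma}\label{curved}
There are cocycles $f_1,\ldots,f_r\in S^{N+2}$ representing the last $k$-invariant, and a derivation $D$ of degree $1$ on $S\ten A$, extending $d_S$ and congruent to $d$ modulo $S^+\ten A$, such that
$$
D^2=-\sum_i f_i\pd_{x_i}.
$$
Moreover, $DV\subset S\ten\L V^{<N}$.
\end{lemma}
\begin{proof}
By Lemma \ref{top}, $S_0:=C^*(\Theta_+/\Theta_N)$ is a Sullivan model for $B'$, and
$$
C^*(\Theta_+)=S_0\ten\L(z_1,\ldots,z_r),
$$
where $z_i$ is dual to $\pd_{x_i}$. The differentials $f_i\in S_0$ of the $z_i$ represent the $k$-invariant.

The universal Maurer--Cartan element has the form $\xi+\sum z_i\pd_{x_i}$, with $\xi\in S_0^+\ten\Theta_+$. Set $D:=d_{S_0}+d+\xi$. Since the $\pd_{x_i}$ are central cycles, the Maurer--Cartan equation reads $D^2+\sum f_i\pd_{x_i}=0$. We now change base along a quasi-isomorphism $S_0\to S$.

For the final statement, observe that $DV$ lies in degrees $\le N+1$, and that $(S\ten A)^1=0$. Thus $x_i$ could only occur in $Dv$ with a coefficient in $\Q$, which is excluded by minimality of $d$.
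\end{proof}

\begin{definition}\label{bdef}
For $2\le k\le N-1$, define
$$
b_k:(V^k)^{\vee}\to V^{N+1-k}\ten T_N
$$
by sending the dual of a basis element $v$ to $\sum_i(\pd_v\omega_i)\ten\pd_{x_i}$, where $\omega_i\in\L^2V$ is the quadratic part of $dx_i$.
\end{definition}

When $r=1$, the maps $b_k$ and $b_{N+1-k}$ are transposes of each other up to sign, so one is injective precisely when the other is surjective.

\begin{proposition}\label{critical}
Assume that $r=1$, and that $b_k$ is injective for all $2\le k\le N-1$ with $S^{k+1}\ne0$. Then the last $k$-invariant of $B$ vanishes.
\end{proposition}
\begin{proof}
Write $x=x_1$, $f=f_1$ and $R:=S\ten\L V^{<N}$. Set $\alpha:=Dx\in R$, so that $D\alpha=-f$. Let $\mathcal{V}$ be the set of basis elements $v\in V^{<N}$ with $S^{|v|+1}\ne0$.

Modulo the ideal generated by $S^+$ and $\L^{\ge2}V^{<N}$, we have $\pd_v\alpha\equiv\pd_v\omega_1$. For $v\in\mathcal{V}$, these elements are linearly independent, so they extend to a homogeneous basis of $V^{<N}$. Consider the graded $S$-algebra endomorphism of $R$ which sends $\pd_v\omega_1$ to $\pd_v\alpha$ for $v\in\mathcal{V}$, and fixes the rest of this basis. It is surjective by induction on degree, and hence bijective, since $R$ is finite-dimensional in each degree. The elements $\pd_v\alpha$, for $v\in\mathcal{V}$, therefore form part of a set of free generators for $R$ over $S$. In particular, there is a morphism $\varepsilon:R\to S$ of graded $S$-algebras with
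$$
\varepsilon(\pd_v\alpha)=0\qquad(v\in\mathcal{V}).
$$

Now $\eta:=\varepsilon D-d_S\varepsilon$ is a derivation $R\to S$ along $\varepsilon$, vanishing on $S$. Thus
$$
\eta(\alpha)=\sum_v\eta(v)\,\varepsilon(\pd_v\alpha).
$$
The second factor is zero for $v\in\mathcal{V}$, while for other $v$ we have $\eta(v)\in S^{|v|+1}=0$. Hence $-f=\varepsilon(D\alpha)=d_S\varepsilon(\alpha)$ is exact.
\end{proof}

\section{Koszul duality for derivations}\label{koszul}

\subsection{The acyclic closure}

\begin{definition}
Set $\bar{V}^j:=V^{j+1}$, $\Gamma:=\L\bar{V}$ and $\gamma_j:=\dim\Gamma^j$. Thus $\Gamma\cong\H^*(\Omega X)$. Note that $\gamma_j=0$ for $j<0$, that $\gamma_0=1$, and that $\gamma_j\ge v_{j+1}$.
\end{definition}

Recall from \cite{FHT} \S\S 15--16 the Sullivan model $(P,\delta)=(A\ten\Gamma,\delta)$ for the path space fibration of $X$. It is a semifree $A$-module, the augmentation $P\to\Q$ is a quasi-isomorphism, and $\delta P\subset A^+P$. On the indecomposables $P^+/(P^+)^2=V\oplus\bar{V}$, the differential induces the canonical isomorphism $\bar{V}\to V$.

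We will grade dg $A$-modules homologically, so $A^j$ lowers degree by $j$. Say that a module is trivial if it has zero differential and is killed by $A^+$.

\begin{definition}
For a dg $A$-module $M$, set
$$
K_k(M):=\H_k(P\ten_AM)=\Tor^A_k(\Q,M).
$$
\end{definition}

Short exact sequences of modules give long exact sequences of these groups. If $M$ is trivial, then $K_k(M)=\bigoplus_j\Gamma^j\ten M_{k+j}$. The following standard estimate applies in general.

\begin{lemma}\label{tor}
We have $\dim K_k(M)\le\sum_i\gamma_{i-k}\dim\H_i(M)$. If $\H_i(M)=0$ for all $i>m$, then $\H_m(M)\to K_m(M)$ is an isomorphism.
\end{lemma}
\begin{proof}
Since $\delta\Gamma^j\subset A^+\ten\Gamma^{<j}$, the subspaces $\Gamma^{\le j}\ten M$ give an exhaustive increasing filtration of $P\ten_AM$ by subcomplexes. The quotients are $\Gamma^j\ten M$, with differential coming from $M$, and this gives the inequality. Under the second hypothesis, the same argument shows that $(P\ten_AM)/M$ has no homology in degrees $\ge m$.
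\end{proof}

\subsection{Recovering the homotopy groups}

Multiplying derivations by elements of $A$ makes $\Theta$ into a dg $A$-module, with basis $\{\pd_v\}$. We have
$$
[d,\pd_v]=\sum_{|w|>|v|}\pm(\pd_v\,dw)\,\pd_w,
$$
with all coefficients in $A^+$. Thus $\Theta$ is semifree, and
$$
K_*(\Theta)=\Q\ten_A\Theta=V^{\vee}.
$$
This is where we need $V$ to be finite-dimensional.

\begin{definition}
Let $\ev:\Theta\to V^{\vee}$ be the quotient map, which takes constant terms. Let $p:\Theta\to T_N$ be the projection onto degree $N$, regarded as a morphism to a trivial module. Define
$$
\phi_k:=K_k(p):(V^k)^{\vee}\to\Gamma^{N-k}\ten T_N.
$$
\end{definition}

\begin{lemma}\label{linear}
For $2\le k\le N-1$, the composition of $\phi_k$ with the projection $\Gamma^{N-k}\to\bar{V}^{N-k}=V^{N+1-k}$ onto indecomposables is $\pm b_k$. In particular, $b_k$ is surjective whenever $\phi_k$ is.
\end{lemma}
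\begin{proof}
The complex $P\ten_A\Theta$ consists of derivations from $A$ to $P$. Given a basis element $v\in V^k$, lift its dual to a cycle $\theta$ in this complex. Then $\phi_k$ sends the dual of $v$ to $\sum_i\overline{\theta(x_i)}\ten\pd_{x_i}$, where the bar denotes reduction modulo $A^+P$.

Since $\theta$ is a cycle, $\delta\theta(x_i)=\pm\theta(dx_i)$. Modulo $(P^+)^2$, the left-hand side is the component of $\theta(x_i)$ in $\bar{V}$, and the right-hand side is $\pm\pd_v\omega_i$.
\end{proof}

\begin{proposition}\label{compare}
For all $k\ge2$,
\begin{align}
\dim\coker\phi_k&\le\sum_{i=1}^{N-2}t_i\,\gamma_{i+1-k},\label{coker}\\
\dim\ker\phi_k&\le\sum_{i=1}^{N-1}t_i\,\gamma_{i-k}.\label{ker}
\end{align}
Moreover, take $1\le m<N$ with $T_i=0$ for $m<i<N$. If $\ev:T_m\to(V^m)^{\vee}$ is injective, then $\phi_{m+1}$ is surjective.
\end{proposition}
\begin{proof}
By Lemma \ref{top}, $T_{N-1}$ is a subspace of $(V^{N-1})^{\vee}$. Composing $\ev$ with a linear retraction gives a surjection
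$$
\Theta\to T_N\oplus T_{N-1}
$$
onto a trivial module, whose first component is $p$. Its kernel $\Theta'$ has $\H_i(\Theta')=T_i$ for $i\le N-2$, and no other homology. We therefore have exact sequences
$$
K_k(\Theta')\to(V^k)^{\vee}\to
\begin{matrix}\Gamma^{N-k}\ten T_N\\ \oplus\\ \Gamma^{N-1-k}\ten T_{N-1}\end{matrix}
\to K_{k-1}(\Theta')\to(V^{k-1})^{\vee}.
$$
Both inequalities now follow from Lemma \ref{tor}. The groups $T_i$ with $i\le0$ do not contribute, because $k\ge2$.

The last statement is immediate for $m=N-1$. For smaller $m$, Lemma \ref{tor} identifies $K_m(\Theta')\to(V^m)^{\vee}$ with $\ev:T_m\to(V^m)^{\vee}$. If this is injective, then the preceding map in the sequence is zero.
\end{proof}

\begin{corollary}\label{gap}
Take $m\ge0$, and assume that $T_i=0$ for $m<i<N$. Then
\begin{enumerate}
\item $\phi_k$ is bijective for all $k\ge m+2$;
\item for $m<j\le N-m-2$, there are no non-zero decomposables in $\Gamma^j$;
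\item for $m+2\le k\le N-m-1$, we have $v_k=v_{N+1-k}$, and this is zero unless $r=1$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first statement follows from (\ref{coker}) and (\ref{ker}). For $m<j\le N-m-2$, it applies to both $k=j+1$ and $k=N-j$, giving
$$
v_{j+1}=r\gamma_{N-1-j}\ge rv_{N-j}=r^2\gamma_j\ge r^2v_{j+1}.
$$
Thus equality holds throughout, with all terms zero if $r>1$. The remaining statements follow.
\end{proof}

\section{Boundedness}\label{bounded}

Set $\tau:=\sum_{i\ge1}t_i=\dim\pi_*(B)$. By Lemma \ref{top}, the numbers $N$, $r$ and $\tau$ depend only on $B$.

\begin{theorem}\label{bound}
We have
$$
\dim\pi_k(X)\le(N\tau)^{N^2}
$$
for all $k\ne(N+1)/2$. If $r\ge2$, then this holds for all $k$.
\end{theorem}
\begin{proof}
Write $G_j:=\max_{i\le j}\gamma_i$ and $\ell:=\lfloor(N-1)/2\rfloor$. For $\ell<j\le N-2$, we have $N-1-j<j$. Applying (\ref{coker}) with $k=N-j$ then gives
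$$
\gamma_j\le r\gamma_j\le v_{N-j}+(\tau-r)G_{j-1}\le\gamma_{N-1-j}+(\tau-1)G_{j-1}\le\tau G_{j-1}.
$$
Since $N-2-\ell\le\ell$, this implies that
$$
G_{N-2}\le\tau^{\ell}G_{\ell}.
$$

Now take $2\le k\le N/2$, and choose $j\le\ell$ with $\gamma_j=G_{\ell}$. Note that $j+k-1\le N-2$. A monomial in $\Gamma^j$ has at most $\ell$ factors, so at least $v_k-\ell$ of the basis elements of $\bar{V}^{k-1}$ do not occur in it. Multiplying by any of these gives a non-zero monomial in $\Gamma^{j+k-1}$, and each monomial arises in at most $\ell+1$ ways. Thus
$$
\frac{(v_k-\ell)G_{\ell}}{\ell+1}\le\gamma_{j+k-1}\le\tau^{\ell}G_{\ell},
$$
and so $v_k\le\ell+(\ell+1)\tau^{\ell}\le N\tau^{N/2}$.

For $j<(N-1)/2$, the monomials in $\Gamma^j$ have at most $N/2$ factors, and involve only the generators which we have just bounded. Therefore
$$
\tau G_j\le\tau(N^2\tau^{N/2})^{N/2}\le(N\tau)^{N^2}\qquad(j<(N-1)/2).
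$$
For $(N+1)/2<k\le N$, the inequality (\ref{ker}) gives $v_k\le\tau G_{N-k}$, as required.

Finally, assume that $N=2\ell+1$ and $r\ge2$. Taking $k=\ell+1$ in (\ref{coker}), we have
$$
2\gamma_{\ell}\le v_{\ell+1}+\tau G_{\ell-1}\le\gamma_{\ell}+\tau G_{\ell-1},
$$
so $v_{\ell+1}\le\gamma_{\ell}\le\tau G_{\ell-1}$.
\end{proof}

\begin{example}
The exception is necessary. Take generators $a_1,\ldots,a_e$ of the same even degree $c$, and let $A=\Q[a_1,\ldots,a_e]\ten\L(x)$, with $dx=\sum a_i^2$. Then $\Theta_+$ has basis $\pd_x,\pd_{a_i},a_i\pd_x$, and $[d,\pd_{a_i}]=\pm2a_i\pd_x$. Thus $B\simeq K(\Q,2c)$, whatever the value of $e$.
\end{example}

The proofs in this section and the last are valid for Sullivan algebras over any field of characteristic zero, which has the following consequence.

\begin{corollary}\label{decide}
Let $F$ be $\mathbb{R}$ or $\mathbb{C}$. Let $Y$ be a $\pi$-finite space, given by its minimal model $M$, whose top homotopy group either has odd degree or has dimension at least $2$. There is an algorithm deciding whether $M\ten F$ is quasi-isomorphic to $C^*(\Theta_+)$ for some finitely generated simply connected minimal Sullivan $F$-algebra $A$.
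\end{corollary}
\begin{proof}
Theorem \ref{bound} gives a computable finite list of possibilities for the graded vector space $V$. For each of these, we seek a decomposable differential $d$, a basis for the cycles in $\Theta_1$, and a morphism $M\ten F\to C^*(\Theta_+)$ whose linear part is a quasi-isomorphism. By \cite{FHT} Proposition 14.13, the last condition characterises quasi-isomorphisms. These data involve finitely many scalars, so their existence is expressed by a first-order sentence about $F$ with rational coefficients. Such sentences are decidable, by \cite{Tar}.
\end{proof}

\section{Finite complexes}\label{complexes}

We will use the following result of Friedlander and Halperin (\cite{FH}; see also \cite{FHT} \S 32). Let $Y$ be a $\pi$-finite space with finite-dimensional cohomology, and list the degrees of a homogeneous basis of $\pi_*(Y)$ as
$$
2a_1\ge\ldots\ge2a_q,\qquad 2c_1-1\ge\ldots\ge2c_s-1.
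$$
Then $q\le s$, and $2a_i\le c_i$ for $i\le q$. In particular, the top homotopy group of a non-contractible such $Y$ has odd degree, so Corollary \ref{decide} applies to it.

\subsection{The rank of the top homotopy group}

\begin{proposition}\label{rank}
Assume that $N$ is even, that $T_i=0$ for $N/2<i<N$, and that $\ev$ is injective on $T_{N/2}$. Then either $V=V^N$, or
$$
r^2\le1+\sum_{i=1}^{N/2}t_i.
$$
\end{proposition}
\begin{proof}
First suppose that $\gamma_j=0$ for all $1\le j<N/2$. Then $V$ lies in degrees $\ge N/2+1$, so decomposables in $A$ have degree at least $N+2$, and $d=0$. Thus $(V^k)^{\vee}\subset T_k$ for all $k$, which forces $V=V^N$.

Otherwise, choose $1\le j<N/2$ with $\gamma_j$ as large as possible, so $\gamma_j\ge1$. By Proposition \ref{compare}, $\phi_k$ is surjective for all $k\ge N/2+1$. Hence
$$
\gamma_{N-1-j}\ge v_{N-j}\ge r\gamma_j.
$$
Substituting this into (\ref{coker}), with $k=j+1$, gives
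$$
r^2\gamma_j\le r\gamma_{N-1-j}\le v_{j+1}+\sum_{i=1}^{N/2}t_i\gamma_{i-j}\le\Big(1+\sum_{i=1}^{N/2}t_i\Big)\gamma_j,
$$
since $i-j<N/2$ in each term.
\end{proof}

\subsection{Truncated polynomial algebras}

\begin{lemma}\label{edge}
Assume that $r=1$, and that $\bigoplus_{0<i<N}T_i$ is one-dimensional, in an odd degree $m$ with $N\ge3m+1$. Then there are no non-zero decomposables in $\Gamma^m$.
\end{lemma}
\begin{proof}
Suppose that $\mu\in\Gamma^m$ is a non-zero decomposable monomial. Since $N-m\ge m+2$, Corollary \ref{gap} gives $v_{N-m}=\gamma_m>0$, so there is a basis element $w\in\bar{V}^{N-m-1}$.

Take $1\le s<m$. The generator $w$ has degree greater than $m-s$, so multiplication by $w$ embeds $\Gamma^{m-s}$ in the decomposables of $\Gamma^{N-1-s}$. Thus
$$
\gamma_{N-1-s}\ge v_{N-s}+\gamma_{m-s}=\gamma_s+\gamma_{m-s}.
$$
On the other hand, (\ref{coker}) with $k=s+1$ says that
$$
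\gamma_{N-1-s}\le v_{s+1}+\gamma_{m-s}.
$$
Therefore $\gamma_s\le v_{s+1}$, so $\Gamma^s$ has no non-zero decomposables. Combining this with Corollary \ref{gap}, we see that $m$ is the only degree $\le N-m-2$ in which they occur.

It follows that $\mu$ has exactly two factors. As $m$ is odd, one of them has even degree $s<m$. The square of this factor is a non-zero decomposable, of degree $2s\ne m$. Since $2s\le2m-2\le N-m-2$, this is a contradiction.
\end{proof}

\begin{theorem}\label{finite}
Let $Y$ be a simply connected finite complex, whose odd rational homotopy groups are non-zero in exactly one degree $n$. Then $Y_{\Q}\simeq\Baut(X)$ for some $\pi$-finite $X$ if and only if $Y$ is rationally a product of copies of $S^n$.
\end{theorem}
\begin{proof}
For $X=K(\Q^r,n-1)$, we have $\Theta_+=\Theta_{n-1}$, so $\Baut(X)\simeq K(\Q^r,n)$. This is the rationalisation of $(S^n)^r$.

Conversely, suppose that $Y_{\Q}\simeq B$, and set $q:=\dim\pi_{\mathrm{even}}(B)$. We need to show that $q=0$, so assume otherwise. By the result of Friedlander and Halperin, $n=N+1$ and $q\le r$, while the groups $T_i$ for $0<i<N$ vanish unless $i$ is odd and $i\le N/2$. In particular, $S$ is a polynomial algebra on $q$ generators of even degree, with zero differential.

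We first show that $\ev$ is injective on $T_{N/2}$. We may assume that $N/2$ is odd. Take a cycle $\theta\in\Theta_{N/2}$ with $\ev(\theta)=0$. Then $\theta$ kills all generators of degree $\le N/2$, and hence kills $A^{N/2}$. Since $\theta^2$ is a derivation lowering degree by $N$, this gives $\theta^2=0$. Thus $u\theta$ is a Maurer--Cartan element of $\Q[u]\ten\Theta_+$, for $u$ of degree $N/2+1$. It defines a map $K(\Q,N/2+1)\to B$, sending a generator of $\pi_{N/2+1}$ to $\pm[\theta]$. If $[\theta]\ne0$, then some generator of $S$ pulls back to a non-zero multiple of $u$. The corresponding class in $\H^*(B)$ is then not nilpotent, which is impossible.

Proposition \ref{rank} now applies. We cannot have $V=V^N$, since $q>0$, so
$$
r^2\le1+q\le1+r.
$$
Therefore $r=q=1$. Write $S=\Q[t]$, with $t$ of even degree $m+1$. Since $\H^*(B)$ is finite-dimensional, the last $k$-invariant is a non-zero multiple of $t^h$, where
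$$
N+2=h(m+1),\qquad h\ge2.
$$

We will contradict this by verifying the hypothesis of Proposition \ref{critical}. The degrees $2\le k\le N-1$ with $S^{k+1}\ne0$ are of the form $k=j(m+1)-1$, for $1\le j\le h-1$, and then $N+1-k=(h-j)(m+1)$. There are three cases.
\begin{enumerate}
\item If $j\le h-2$, then $N+1-k\ge m+2$, so $\phi_{N+1-k}$ is surjective by Corollary \ref{gap}. By Lemma \ref{linear}, $b_{N+1-k}$ is surjective, so its transpose $b_k$ is injective.

\item If $h=2$ and $j=1$, then $m=N/2$ and $N+1-k=m+1$. Since $\ev$ is injective on $T_m$, Proposition \ref{compare} shows that $\phi_{m+1}$ is surjective. Again, $b_k$ is injective.

\item If $h\ge3$ and $j=h-1$, then $N\ge3m+1$ and $k=N-m\ge m+2$. Thus $\phi_k:(V^k)^{\vee}\to\Gamma^m\ten T_N$ is bijective. Lemma \ref{edge} gives $\Gamma^m=\bar{V}^m$, so $b_k=\pm\phi_k$ is injective.
\end{enumerate}
The last $k$-invariant therefore vanishes, which is the contradiction we wanted.
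\end{proof}

\begin{corollary}\label{proj}
For $n,s\ge1$, none of the spaces
$$
(\mathbb{C}P^n)^s,\qquad(\mathbb{H}P^n)^s,\qquad(\mathbb{O}P^2)^s,\qquad(S^{2n})^s
$$
is rationally equivalent to $\Baut(X)$ for a $\pi$-finite space $X$. The same holds for any quotient of $(S^{2n+1})^s$ by a free smooth action of a non-trivial torus.
\end{corollary}
\begin{proof}
Each has non-zero even rational homotopy, and has odd rational homotopy in a single degree.
\end{proof}

\begin{remark}
We do not know whether any non-contractible finite complex of non-zero Euler characteristic is rationally $\Baut(X)$ for a $\pi$-finite $X$. By Theorem \ref{finite}, a rationally non-trivial example would need odd homotopy in at least two degrees.
\end{remark}

\section{Isolated top homotopy groups}\label{gaps}

\begin{definition}
Let $Z=\Q[a_1,\ldots,a_e]$ be a polynomial algebra on $e\ge0$ generators of positive even degree, with zero differential. Let $E=Z\ten\L(\bar{a}_1,\ldots,\bar{a}_e)$ be the Koszul resolution of $\Q$, in which $\bar{a}_i\mapsto a_i$.

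Say that $A$ is of \emph{Koszul type} if, for some such $Z$, it is isomorphic to the free graded-commutative $Z$-algebra on a direct sum of copies of a single shift of the dg $Z$-module $E$.
\end{definition}

\begin{definition}
Say that $A$ is of \emph{Heisenberg type} if it is isomorphic to $\L U\ten\L(x)$, with $dU=0$ and with $dx\in\L^2U$ non-degenerate.
\end{definition}

\begin{theorem}\label{classify}
Assume that $\pi_i(B)=0$ for $(N+2)/4<i\le N$. Then $A$ is of Koszul type or of Heisenberg type, and
$$
B\simeq B'\times K(\Q^r,N+1).
$$
\end{theorem}
\begin{proof}
Set $m:=\lfloor(N-2)/4\rfloor$, so $N\ge4m+2$ and $T_i=0$ for $m<i<N$. Decompose $V$ as $U_0\oplus U\oplus W$, where
$$
U_0:=V^{\le m+1},\qquad U:=\bigoplus_{k=m+2}^{N-m-1}V^k,\qquad W:=V^{\ge N-m}.
$$

We first observe that $\L\bar{U}_0$ is concentrated in degrees $\le m$. Otherwise, take a non-zero monomial of degree $>m$ with as few factors as possible. It is decomposable, of degree at most $2m\le N-m-2$, contradicting Corollary \ref{gap}. In particular, $\L\bar{U}_0$ is finite-dimensional, so $U_0$ is concentrated in even degrees.

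Next, $U_0$ and $U$ cannot both be non-zero. For if $U\ne0$, then Corollary \ref{gap} shows that $\bar{U}$ has a basis element of degree $j$, with $m<j\le\lfloor(N-1)/2\rfloor$. Its product with a basis element of $\bar{U}_0$ would be a decomposable of degree greater than $m$, and at most
$$
\lfloor(N-1)/2\rfloor+m\le N-m-2.
$$

\smallskip
\emph{Case 1: $U\ne0$.} Then $r=1$ and $U_0=0$. Thus $\gamma_j=0$ for $1\le j\le m$, and Corollary \ref{gap} gives $W=V^N=\Q x$. By Lemma \ref{linear}, $b_k$ is surjective for all $m+2\le k\le N-m-1$. This range is preserved by $k\mapsto N+1-k$, so the quadratic part $\omega\in\L^2U$ of $dx$ is non-degenerate. The splitting of $B$ now follows from Proposition \ref{critical}.

It remains to identify $A$. As $v$ runs through our basis of $U$, the elements $v':=\pd_v\omega$ form another basis. If $dx-\omega\in\L^{\ge s}U$, with $s\ge3$, we may therefore write $dx-\omega=\sum h_vv'$, for elements $h_v\in\L^{\ge s-1}U$ of degree $|v|$. The automorphism $v\mapsto v-h_v$ of $\L U$ sends $dx$ into $\omega+\L^{\ge s+1}U$. After finitely many such changes of generators, we have $dx=\omega$.

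The equation $d^2x=0$ then reads $\sum(dv)v'=0$. Relations between the free generators $v'$ of $\L U$ are generated by the Koszul relations, which are indexed by the non-zero quadratic monomials $\bar{v}'\bar{w}'$ in $\L\bar{U}$. Our relation has degree $N+2$ and has coefficients in $\L^{\ge2}U$, so it is a combination of Koszul relations with coefficients in $\L^{\ge1}U$. If $dU\ne0$, then some such monomial must satisfy
$$
|v'|+|w'|+(m+2)\le N+2.
$$
Its degree in $\Gamma$ is then greater than $m$ and at most $N-m-2$, contradicting Corollary \ref{gap}. Thus $A$ is of Heisenberg type.

\smallskip
\emph{Case 2: $U=0$.} Set $Z:=\L U_0$. This is a dg subalgebra concentrated in even degrees, so $dZ=0$. Since $2(N-m)>N+1$, we have $dW\subset Z\oplus(Z\ten W)$. Write $d=d_0+g$, where $d_0$ preserves word length in $W$, and $g$ lowers it by one. Then $d_0^2=0$ and $[d_0,g]=0$.

Let $\fa\subset\Theta$ consist of the derivations which kill $Z$ and map $W$ to $Z$. It is abelian and contains $g$, so it is a subcomplex with differential $[d_0,-]$. As a dg $Z$-module, it is the dual of $(Z\ten W,d_0)$. It is semifree, with $\Q\ten_Z\fa=W^{\vee}$ having zero differential.

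We may therefore lift $p:\fa\to T_N$ to a morphism $\tilde{p}:\fa\to E\ten T_N$ of dg $Z$-modules, where $E=Z\ten\L\bar{U}_0$ is the Koszul resolution. The reduction of $\tilde{p}$ modulo $Z^+$ is
$$
\Tor^Z(\Q,p):W^{\vee}\to\L\bar{U}_0\ten T_N.
$$
Both sides are concentrated in degrees $k$ with $N-m\le k\le N$. In these degrees, the natural maps to $V^{\vee}$ and $\Gamma\ten T_N$ are isomorphisms, so naturality of $\Tor$ identifies our map with $\phi_k$. This is bijective by Corollary \ref{gap}, and hence $\tilde{p}$ is an isomorphism.

In particular, $\H_*(\fa)=T_N$, so $g=[d_0,h]$ for some $h\in\fa_0$. The derivation $h$ is locally nilpotent, and since $\fa$ is abelian,
$$
e^hde^{-h}=d+[h,d_0]=d_0.
$$
We may thus assume that $d=d_0$. As the dual of $E$ is a shift of $E$, this shows that $A$ is of Koszul type.

Finally, word length in $W$ now gives a weight grading on the DGLA $\Theta$, whose part of negative weight is $\fa$. Let $\fg$ be the part of weight $0$. A non-zero derivation of positive weight either maps $U_0$ non-trivially into the ideal $(W)$, or maps $W$ non-trivially into $(W)^2$. It therefore has homological degree at most $2m+1-N<0$. Thus $\Theta_+=\fa_+\oplus\fg_+$ as complexes, where the subscript denotes intersection with $\Theta_+$. Since $T_N$ is central, the inclusion
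$$
T_N\times\fg_+\to\Theta_+
$$
is a quasi-isomorphism of DGLAs, giving the splitting of $B$.
\end{proof}

\begin{corollary}
Let $Y'$ be a $\pi$-finite space with $\pi_i(Y')=0$ for all $i>a$. Let $Y\to Y'$ be a principal fibration with fibre $K(\Q^r,n)$, for $n\ge4a-1$. If its $k$-invariant is non-zero, then $Y$ is not equivalent to $\Baut(X)$ for any $\pi$-finite space $X$.
\end{corollary}
\begin{proof}
Such an $X$ would have $N=n-1$ and $a\le(N+2)/4$, so Theorem \ref{classify} would make the last $k$-invariant of $Y$ zero.
\end{proof}

\end{document}
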